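\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}

\newcommand{\pa}[1]{\left({#1}\right)}
\newcommand{\cro}[1]{\left[{#1}\right]}
\newcommand{\ab}[1]{\left|{#1}\right|}
\newcommand{\ac}[1]{\left\{{#1}\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\et}{^{\star}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

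\begin{document}
\title[A risk bound without chaining]{A proof without chaining of a risk bound for regression with heteroscedastic and heavy-tailed errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the estimator that Baraud and Maillard introduced for fixed design regression with independent, possibly heteroscedastic and heavy-tailed errors. We give a short and self-contained proof of their oracle type inequality, in full generality and with an explicit constant. The difficulty is to bound the Rademacher average of a VC-class without losing a logarithmic factor, which is usually done by means of covering numbers and chaining. We use neither. We thin the weights at random while preserving their second moments, and we bound the cost of doing so by Sauer's lemma and Taylor's formula in one variable. The argument deals with all the moment orders $p\in[1,2]$ at once.
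\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the estimation of a function $f\et$ on a set $\cX$ from the observations
\begin{equation}\label{eq-model}
Y_{i}=f\et(x_{i})+\xi_{i}\quad\text{for $i\in\{1,\ldots,n\}$.}
\end{equation}
The points $x_{1},\ldots,x_{n}\in\cX$ are deterministic and may be repeated. The errors $\xi_{1},\ldots,\xi_{n}$ are independent, integrable and centred, and their distributions may differ. The loss and the size of the errors are measured by
\[
\ell(f,g)=\frac1n\sum_{i=1}^{n}\ab{f(x_{i})-g(x_{i})}\quad\text{and}\quad
\sigma_{p}=\pa{\frac1n\sum_{i=1}^{n}\E\cro{|\xi_{i}|^{p}}}^{1/p}\in[0,+\infty].
\]
Given a class $\cF$ of functions on $\cX$, Baraud and Maillard~\citeyearpar{BM} built an estimator $\widehat f$ from pairwise tests between the elements of $\cF$. Their main result (their Theorem~1) implies that, for all $D\in\{1,\ldots,n\}$ and $p\in[1,2]$,
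\[
\E\cro{\ell(f\et,\widehat f)}\le 3\ell(f\et,\cO(D))+\kappa\sigma_{p}\pa{\frac Dn}^{1-\frac1p},
\]
up to an optimisation error. Here $\kappa$ is a numerical constant and $\cO(D)\subset\cF$ is the set of the so-called extremal elements of degree at most $D$.

The hard part of this result is an inequality on Rademacher averages. If $\cA$ is a class of subsets of $\{1,\ldots,n\}$ with VC-dimension at most $D$ and $\eps_{1},\ldots,\eps_{n}$ are independent uniform signs, then for all weights $a_{1},\ldots,a_{n}$,
\begin{equation}\label{eq-VC}
\E\cro{\max_{A\in\cA}\sum_{i\in A}\eps_{i}a_{i}}\le C\sqrt{D\sum_{i=1}^{n}a_{i}^{2}}.
\end{equation}
Counting the elements of $\cA$ by the lemma of Sauer~\citeyearpar{Sauer} and Shelah~\citeyearpar{Shelah} and applying a union bound only gives \eqref{eq-VC} with an extra factor $\sqrt{\log(en/D)}$. To avoid it, Baraud and Maillard invoke two substantial theorems: the bound of Haussler~\citeyearpar{Haussler} on the covering numbers of a VC-class (Theorem~2.6.4 in van der Vaart and Wellner~\citeyearpar{VW}) and Dudley's entropy integral (Theorem~3.11 in Koltchinskii~\citeyearpar{Kol}). This settles the case $p=2$, from which they reach $p\in(1,2)$ by truncating the errors.

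The proofs of \eqref{eq-VC} that we are aware of all follow this pattern. The lightest one replaces Haussler's bound by the earlier one of Dudley~\citeyearpar{Dudley} and can be found in Section~8.3 of Vershynin~\citeyearpar{Ver}. On top of symmetrisation and Sauer's lemma, a proof of the risk bound along these lines still requires
\begin{enumerate}[label=(\roman*)]
\item a random extraction argument, which turns Sauer's lemma into a bound on covering numbers;
\item a maximal inequality for sub-Gaussian random variables;
\item a chaining argument along a sequence of nets;
\item a further argument for $p<2$.
\end{enumerate}
Parts of this programme have been simplified. Other proofs of Haussler's bound, up to constants, were given by Chazelle~\citeyearpar{Chazelle}, Kupavskii and Zhivotovskiy~\citeyearpar{KZ} and Hanneke and Shaeiri~\citeyearpar{HS}, while Csik\'os and Mustafa~\citeyearpar{CM} gave an elementary treatment of chaining for finite set systems. The recent extensions to real-valued and partial classes by Alon {\em et al}~\citeyearpar{AHMW} and Zou~\citeyearpar{Zou} also rely on covers and chaining.

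Our aim is to replace (i)--(iv) by one elementary step and an induction. Instead of approximating the class $\cA$, we modify the weights. A weight $a_{i}\in[0,h)$ is raised to $h$ with probability $a_{i}^{2}/h^{2}$ and set to $0$ otherwise. This {\em thinning} leaves the first three moments of $\eps_{i}a_{i}$ unchanged, so that, by Taylor's formula, it has little effect on the expectation of a smoothed version of the maximum. We can therefore afford to smooth very little, and the logarithm in Sauer's lemma is multiplied by a small smoothing parameter. When the step is repeated with geometrically increasing values of $h$, the costs form a convergent series. At the end so few weights are left that the maximum may simply be bounded by their sum.

The ingredients of this step are classical. Exchanging independent variables one at a time is the method of Lindeberg~\citeyearpar{Lin}. Its combination with the log-sum-exp approximation of a maximum is taken from Chatterjee~\citeyearpar{Cha}; related comparisons with Gaussian maxima appear in Chernozhukov {\em et al}~\citeyearpar{CCK} and Sharma~\citeyearpar{Sharma}. Shrinking a set system in stages, with Sauer's lemma applied afresh at each stage, is familiar from discrepancy theory, see Matou\v{s}ek {\em et al}~\citeyearpar{MWW}, where the reweighting preserves the total mass rather than the variance. What we have not found in the literature is the comparison with a {\em sparser} vector with the same variances, and the fact that it yields \eqref{eq-VC}. We also shorten the statistical part of the proof, which comes down to the identity \eqref{eq-id} below.

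Section~\ref{sect-main} recalls the estimator and states the theorem. The thinning argument is carried out in Section~\ref{sect-Rad} and the theorem is deduced from it in Section~\ref{sect-pf}. Section~\ref{sect-Sauer} reproduces the usual proof of Sauer's lemma, so that we rely on no outside result.

Let us fix some notation. We write $|A|$ for the number of elements of $A$ and $u\wedge v=\min\{u,v\}$. The sign $\sgn(u)\in\{-1,0,1\}$ of a real number vanishes at $u=0$. We set $\ell(f,\mathcal G)=\inf_{g\in\mathcal G}\ell(f,g)$. An empty sum is $0$ and an empty infimum is $+\infty$. Products and absolute values of vectors are taken coordinatewise, and $\eps=(\eps_{1},\ldots,\eps_{n})$ is a vector of independent uniform signs which is independent of all the other random variables.

\section{The statistical framework and the main result}\label{sect-main}
\subsection{The estimator and the extremal elements}
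The following definitions are those of Baraud and Maillard~\citeyearpar{BM}, with a lighter notation. Let $\cF$ be a nonempty class of real-valued functions on $\cX$, which need not contain $f\et$. For $f,g\in\cF$, let
\[
T(f,g)=\sum_{i=1}^{n}\pa{f(x_{i})-Y_{i}}\sgn\pa{f(x_{i})-g(x_{i})}\quad\text{and}\quad T(f)=\sup_{g\in\cF}T(f,g).
\]
Given $\frc\ge0$, the estimator $\widehat f$ is any element of $\cF$ such that
\begin{equation}\label{eq-est}
T(\widehat f)\le\inf_{f\in\cF}T(f)+\frc.
\end{equation}

A class of sets $\cA$ {\em shatters} a finite set $S$ if its trace $\cA_{S}=\{A\cap S,\;A\in\cA\}$ contains all the subsets of $S$. Its VC-dimension is at most $D$ if it shatters no set with more than $D$ elements.

\begin{df}\label{df-O}
Let $\cX_{n}=\{x_{1},\ldots,x_{n}\}$. An element $\overline f$ of $\cF$ belongs to $\cO(D)$ if both classes
\[
\ac{\{x\in\cX_{n},\;g(x)>\overline f(x)\},\;g\in\cF}\quad\text{and}\quad\ac{\{x\in\cX_{n},\;g(x)<\overline f(x)\},\;g\in\cF}
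\]
have VC-dimension at most $D$.
\end{df}

\subsection{The main result}
The statement below is Theorem~1 of Baraud and Maillard~\citeyearpar{BM}, in which the value of $\kappa$ was left unspecified.

\begin{thm}\label{thm-main}
In the model \eqref{eq-model}, let $\widehat f$ satisfy \eqref{eq-est} and let $\kappa=64$. For all $D\in\{1,\ldots,n\}$ and $\overline f\in\cO(D)$,
\begin{equation}\label{eq-main1}
\E\cro{\ell(\widehat f,\overline f)}\le2\ell(f\et,\overline f)+\kappa\inf_{p\in[1,2]}\cro{\sigma_{p}\pa{\frac Dn}^{1-\frac1p}}+\frac{\frc}{n}.
\end{equation}
Consequently,
\begin{equation}\label{eq-main2}
\E\cro{\ell(f\et,\widehat f)}\le\inf_{1\le D\le n}\ac{3\ell(f\et,\cO(D))+\kappa\inf_{p\in[1,2]}\cro{\sigma_{p}\pa{\frac Dn}^{1-\frac1p}}}+\frac{\frc}{n}
\end{equation}
and, if the $Y_{i}$ have finite variances,
\begin{equation}\label{eq-main3}
\E\cro{\ell(f\et,\widehat f)}\le\inf_{1\le D\le n}\ac{3\ell(f\et,\cO(D))+\frac{\kappa}{n}\sqrt{D\sum_{i=1}^{n}\Var(Y_{i})}}+\frac{\frc}{n}.
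\end{equation}
\end{thm}

The proof bounds the loss of $\widehat f$ pointwise by a random variable which does not depend on the choice of $\widehat f$. Should this choice not be measurable, the theorem therefore holds with outer expectations.

\section{Bounding the Rademacher average of a VC-class}\label{sect-Rad}
In this section, $\cA$ is a nonempty class of subsets of $\{1,\ldots,n\}$ with VC-dimension at most $D$. We only use this assumption through Sauer's lemma, in the following form.

\begin{lem}\label{lem-Sauer}
For all $S\subset\{1,\ldots,n\}$ and $\theta\in(0,1]$, $\log|\cA_{S}|\le D\log(1/\theta)+\theta|S|$.
\end{lem}

For $z\in\R^{n}$ and $a\in[0,+\infty)^{n}$, we set
\[
M(z)=\max_{A\in\cA}\sum_{i\in A}z_{i},\qquad R(a)=\E\cro{M(\eps a)}\qquad\text{and}\qquad W(a)=\sum_{i=1}^{n}\pa{a_{i}\wedge a_{i}^{2}}.
\]

\begin{prop}\label{prop-Rad}
For every $a\in[0,+\infty)^{n}$, $R(a)\le6D+2W(a)$.
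\end{prop}

Since $R(a)=tR(a/t)\le6Dt+2t^{-1}\sum_{i}a_{i}^{2}$ for every $t>0$, this contains \eqref{eq-VC} with $C=4\sqrt3<7$.

\begin{proof}
For an integer $j\ge0$, let $\cH_{j}$ be the set of those $a\in[0,+\infty)^{n}$ whose nonzero coordinates are all at least $4^{-j}$. We show by induction on $j$ that
\begin{equation}\label{eq-ind}
R(a)\le\frac{W(a)}{2}+\sum_{k=1}^{j}2^{-k}\pa{3kD+\frac43W(a)}\quad\text{for all $a\in\cH_{j}$.}
\end{equation}
This is enough, because every $a$ belongs to some $\cH_{j}$, $\sum_{k\ge1}2^{-k}=1$ and $\sum_{k\ge1}k2^{-k}=2$.

For $a\in\cH_{0}$, we bound $M(\eps a)$ by the sum of the $a_{i}$ for which $\eps_{i}=1$ and get $R(a)\le\sum_{i}a_{i}/2=W(a)/2$. Now let $j\ge1$ and $a\in\cH_{j}$, and set
\[
S=\{i,\;a_{i}>0\},\qquad\tau=2^{-j}\qquad\text{and}\qquad h=4^{-(j-1)}=4\tau^{2}.
\]

\smallskip
\noindent{\em Thinning.} Let $b$ be a random vector with independent coordinates such that $b_{i}=a_{i}$ when $a_{i}\ge h$ while, when $a_{i}<h$,
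\[
b_{i}=\begin{cases}h&\text{with probability $a_{i}^{2}/h^{2}$,}\\0&\text{otherwise.}\end{cases}
\]
Then $b$ belongs to $\cH_{j-1}$ and vanishes outside $S$. Since $\E[b_{i}^{2}]=a_{i}^{2}$ and $h\le1$, we also have $\E[W(b)]=W(a)$.

\smallskip
\noindent{\em Smoothing.} For $z\in\R^{n}$, let
\[
\Phi(z)=\tau\log\sum_{B\in\cA_{S}}\exp\pa{\frac1\tau\sum_{i\in B}z_{i}}.
\]
Each $i\in S$ contributes at least $16^{-j}$ to $W(a)$, so that Lemma~\ref{lem-Sauer} with $\theta=16^{-j}$ gives $\log|\cA_{S}|\le3jD+W(a)$. The sum over $\cA_{S}$ lies between its largest term and $|\cA_{S}|$ times this term. Hence, for every $z$ that vanishes outside $S$,
\begin{equation}\label{eq-smooth}
M(z)\le\Phi(z)\le M(z)+\tau\pa{3jD+W(a)}.
\end{equation}

\smallskip
\noindent{\em Exchanging.} As a function of one coordinate, the others being fixed, $\Phi$ has the form $\varphi(y)=\tau\log(u+ve^{y/\tau})$ with $u,v\ge0$ and $u+v>0$. Then $\varphi'\in[0,1]$ and, with $q=\varphi'(1-\varphi')\in[0,1/4]$,
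\[
\varphi''=\frac{q}{\tau},\qquad\varphi'''=\frac{q(1-2\varphi')}{\tau^{2}},\qquad\ab{\varphi^{(4)}}=\frac{q\ab{1-6q}}{\tau^{3}}\le\frac{1}{4\tau^{3}}.
\]
When $a_{i}<h$, the variables $\eps_{i}a_{i}$ and $\eps_{i}b_{i}$ have the same first three moments, namely $0$, $a_{i}^{2}$ and $0$, and their fourth moments are at most $h^{2}a_{i}^{2}$. Taylor's formula at $0$ thus gives
\[
\E\cro{\varphi(\eps_{i}a_{i})}-\E\cro{\varphi(\eps_{i}b_{i})}\le\frac{1}{4\tau^{3}}\times\frac{2h^{2}a_{i}^{2}}{4!}=\frac{\tau a_{i}^{2}}{3}.
\]
We replace $\eps_{i}a_{i}$ by $\eps_{i}b_{i}$ for one such index after another. Each time we apply this inequality conditionally on the other coordinates, which are independent of $(\eps_{i},b_{i})$. Since $a_{i}^{2}=a_{i}\wedge a_{i}^{2}$ for these indices, we obtain that
\begin{equation}\label{eq-swap}
\E\cro{\Phi(\eps a)}\le\E\cro{\Phi(\eps b)}+\frac{\tau}{3}W(a).
\end{equation}

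\smallskip
Putting \eqref{eq-smooth} and \eqref{eq-swap} together,
\[
R(a)\le\E\cro{R(b)}+2^{-j}\pa{3jD+\frac43W(a)}.
\]
The induction hypothesis applies to $b\in\cH_{j-1}$, and \eqref{eq-ind} follows from the equality $\E[W(b)]=W(a)$.
\end{proof}

\section{The proof of Theorem~\ref{thm-main}}\label{sect-pf}
Let $\overline f\in\cO(D)$. The observations cancel in the sum of $T(f,g)$ and $T(g,f)$:
\begin{equation}\label{eq-id}
T(f,g)+T(g,f)=n\ell(f,g)\quad\text{for all $f,g\in\cF$.}
\end{equation}
Together with \eqref{eq-est}, this gives $n\ell(\widehat f,\overline f)\le T(\widehat f)+T(\overline f)\le2T(\overline f)+\frc$. Besides, by \eqref{eq-model}, for every $g\in\cF$,
\[
T(\overline f,g)\le n\ell(f\et,\overline f)+\sum_{i:\,g(x_{i})>\overline f(x_{i})}\xi_{i}-\sum_{i:\,g(x_{i})<\overline f(x_{i})}\xi_{i}.
\]
As $g$ varies in $\cF$, the index sets of these two sums form two nonempty classes of subsets of $\{1,\ldots,n\}$. A set which is shattered by one of them cannot contain two indices with the same design point, so both have VC-dimension at most $D$ by Definition~\ref{df-O}. Writing $M_{>}$ and $M_{<}$ for the corresponding functions $M$ and $\xi=(\xi_{1},\ldots,\xi_{n})$, we get
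\begin{equation}\label{eq-path}
n\ell(\widehat f,\overline f)\le2n\ell(f\et,\overline f)+2M_{>}(\xi)+2M_{<}(-\xi)+\frc.
\end{equation}
Inequality \eqref{eq-main1} follows by taking expectations and applying the next lemma to $\xi$ and to $-\xi$.

\begin{lem}\label{lem-M}
With $\cA$ and $M$ as in Section~\ref{sect-Rad}, for every $p\in[1,2]$,
\[
\E\cro{M(\xi)}\le16\,n\sigma_{p}\pa{\frac Dn}^{1-\frac1p}.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem-M}]
There is nothing to prove if $\sigma_{p}$ is zero or infinite. Otherwise, both sides being positively homogeneous in $\xi$, we may assume that $n\sigma_{p}^{p}=D$, in which case the right-hand side is $16D$. We use the standard symmetrisation argument. Let $\xi'$ be an independent copy of $\xi$. The function $M$ is convex and subadditive, $\xi'$ is centred, and $\xi-\xi'$ has independent symmetric coordinates. Therefore
\[
\E\cro{M(\xi)}\le\E\cro{M(\xi-\xi')}=\E\cro{M(\eps(\xi-\xi'))}\le2\E\cro{M(\eps\xi)}=2\E\cro{R(|\xi|)}.
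\]
Since $u\wedge u^{2}\le u^{p}$ for $u\ge0$, we have $\E[W(|\xi|)]\le n\sigma_{p}^{p}=D$, and Proposition~\ref{prop-Rad} yields $\E[R(|\xi|)]\le8D$.
\end{proof}

To get \eqref{eq-main2}, we combine \eqref{eq-main1} with the inequality $\ell(f\et,\widehat f)\le\ell(f\et,\overline f)+\ell(\widehat f,\overline f)$ and take the infimum over $\overline f\in\cO(D)$ and $D$. The choice $p=2$ then gives \eqref{eq-main3}. \qed

\section{The proof of Lemma~\ref{lem-Sauer}}\label{sect-Sauer}
Following Pajor~\citeyearpar{Pajor}, we check by induction on $|\cB|$ that a nonempty class $\cB$ of subsets of $S$ shatters at least $|\cB|$ sets. If $|\cB|=1$, it shatters the empty set. Otherwise some point $i$ splits $\cB$ into two nonempty classes, made of the sets that contain $i$ and of those that do not. A set $C$ which is shattered by one of these two classes does not contain $i$ and is shattered by $\cB$. If $C$ is shattered by both, then $\cB$ also shatters $C\cup\{i\}$. The number of sets shattered by $\cB$ is therefore at least the sum of the corresponding numbers for the two classes, which completes the induction.

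The class $\cB=\cA_{S}$ only shatters subsets of $S$ with at most $D$ elements. Hence, for $\theta\in(0,1]$,
\[
|\cA_{S}|\le\sum_{k=0}^{D}\binom{|S|}{k}\le\theta^{-D}\sum_{k=0}^{D}\binom{|S|}{k}\theta^{k}\le\theta^{-D}(1+\theta)^{|S|}\le\theta^{-D}e^{\theta|S|},
\]
and it remains to take logarithms. \qed

\end{document}
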